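\documentclass[12pt,onecolumn,draftclsnofoot]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{remk}{Remark}
\newcommand{\sL}{\mathsf{L}}\newcommand{\sC}{\mathsf{C}}\newcommand{\sR}{\mathsf{R}}
\newcommand{\sF}{\mathsf{F}}\newcommand{\sA}{\mathsf{A}}\newcommand{\sB}{\mathsf{B}}\newcommand{\sD}{\mathsf{D}}

\begin{document}
\sloppy
\title{Exact Degrees of Freedom of Dynamic Linear Interference Networks with Cooperative Transmission}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wyner's linear interference network is studied when each link is erased independently with probability $p$, and each message is assigned to $M$ transmitters before the erasures are known. It is first shown that zero-forcing and time sharing achieve the whole Degrees of Freedom (DoF) region, for every $M$, every message assignment and every erasure pattern. This proves a conjecture of Seyfi, Karacora and El Gamal, who established sum DoF optimality for $M=2$ and subnetworks of at most five users. The optimization over message assignments is then solved. For $M=2$, the average per user DoF is found in closed form for every $p$. The optimal assignment has period five, two or one, with transitions at $p\approx0.140$ and $p\approx0.323$. For every $M\geq3$, a closed form and an optimal assignment are found for all $p$ above a threshold of order $(\log M)/M$.
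\end{abstract}

\section{Introduction}
The backhaul of a cellular network is configured on a slower time scale than shadow fading. A message may therefore be placed at a second transmitter for two competing reasons: to cancel its interference, or to reach its receiver when a link fails. Seyfi, Karacora and El Gamal~\cite{SKE} studied this tradeoff in a linear network with random link erasures. Their figure of merit is the best average per user Degrees of Freedom (DoF) $\tau_p(M)$, where $p$ is the erasure probability and $M$ is the number of transmitters per message.

They characterized $\tau_p(1)$. For $M=2$ they gave inner bounds that are tight as $p\to0$ and $p\to1$, and an algorithm for the best zero-forcing scheme under a given assignment. They proved this scheme information-theoretically optimal in subnetworks of at most five users, conjectured that the size restriction is unnecessary, and explored the choice of assignment by simulation.

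We settle both the conjecture and the choice of assignment. Theorem~\ref{thm:region} gives the DoF region of every network realization for arbitrary transmit sets. Theorem~\ref{thm:two}, our main result, gives $\tau_p(2)$ for all $p$. Theorem~\ref{thm:gen} gives $\tau_p(M)$ for every $M$ outside a range of small erasure probabilities that shrinks to zero as $M$ grows.

\subsection{Motivating Example}
Take five users, where transmitter $j$ reaches receivers $j$ and $j+1$. Assign messages $W_1,W_2$ to transmitters $1,2$, and messages $W_3,W_4,W_5$ to transmitters $3,4$. Without erasures, zero-forcing cannot serve all of the users $\{1,2,3\}$, nor all of $\{3,4,5\}$. Dropping user $3$ removes both obstructions and gives four DoF. If the link from transmitter $3$ to receiver $4$ is erased, the second obstruction shrinks to $\{4,5\}$. The obstructions are now disjoint, and two users have to be dropped.

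We will see that such intervals of users are the only obstructions, and that they bind every coding scheme. The design problem is thus to minimize the expected size of a largest family of disjoint intervals.

\subsection{Document Organization}
Section~\ref{sec:model} fixes the model. Section~\ref{sec:zf} proves the optimality of zero-forcing. Section~\ref{sec:two} treats $M=2$, and Section~\ref{sec:gen} treats general $M$. Section~\ref{sec:conc} concludes.

\subsection{Related Work}
The linear model goes back to Wyner~\cite{Wyner}. Without erasures, fixed windows of message knowledge were analyzed in~\cite{LLSW}, and $\tau_0(M)=\frac{2M}{2M+1}$ was proved in~\cite{EAV}. Our converse for a single interval is a local form of the signal reconstruction argument of~\cite[Lemma 4]{EAV}, and the restriction to consecutive transmit sets also comes from~\cite{EAV}.

The erasure model was introduced in~\cite{EV}. Serving users greedily from left to right is the idea behind the algorithms of~\cite{KSE,SKE}. The three assignments in Theorem~\ref{thm:two} also appear in~\cite{SKE}: two in its Theorems 4 and 5, and the third in its simulations. What is new here is their optimality among all assignments and coding schemes. The proof uses the standard device of a potential function from average reward dynamic programming. Wyner networks that are broken up by random user activity, rather than link erasures, are studied in~\cite{NWSGP}.

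\section{System Model and Notation}\label{sec:model}
We follow~\cite{SKE}, and write $q=1-p$, $[K]=\{1,\ldots,K\}$ and $x^+=\max\{x,0\}$.

\subsection{Channel Model}
There are $K$ single-antenna transmitters and $K$ single-antenna receivers, with
\begin{equation}
Y_i(t)=H_{i,i-1}(t)X_{i-1}(t)+H_{i,i}(t)X_i(t)+Z_i(t),\qquad X_0=0.
\end{equation}
The noise is standard complex Gaussian, and each transmitter has average power $P$. Each link is erased for a whole block with probability $p$, independently of the others. Coding takes place within a block. The coefficients of the surviving links are drawn independently in each slot from a continuous distribution, for which we assume the usual regularity condition $\mathbb E\,|\log|H||<\infty$. All nodes know the channel.

\subsection{Message Assignment}
The messages are independent. Receiver $i$ wants $W_i$, which is known to the transmitters in a set ${\cal T}_i$ with $|{\cal T}_i|\leq M$. The sets ${\cal T}_i$ may depend on $p$, but not on the erasure pattern.

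\subsection{Degrees of Freedom}
For a given erasure pattern and assignment, the DoF region and the sum DoF $\eta$ are the limits of the capacity region and the sum capacity, normalized by $\log P$, as $P\to\infty$. Let $\eta_p(K,M)$ be the maximum over assignments of the expectation of $\eta$. Then
\[
\tau_p(M)=\lim_{K\to\infty}\eta_p(K,M)/K .
\]
A zero-forcing scheme selects a set of \emph{active} users, and delivers each of their messages without interference at the other active receivers.

\subsection{Blocking Intervals}
The surviving links form a union of paths on which receivers and transmitters alternate.
\begin{defn}
Delete the transmitters outside ${\cal T}_i$, and let ${\cal G}_i$ be the remaining path through receiver $i$. If both ends of ${\cal G}_i$ are receivers, the set $I_i$ of receivers on ${\cal G}_i$ is the \textbf{blocking interval} of user $i$. Otherwise, user $i$ has no blocking interval.
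\end{defn}
In particular, $I_i=\{i\}$ if no transmitter in ${\cal T}_i$ reaches receiver $i$.

\section{Optimality of Zero-Forcing}\label{sec:zf}
\begin{thm}\label{thm:region}
For any transmit sets and any erasure pattern, the DoF region is
\begin{equation}\label{eq:region}
\Big\{(d_1,\ldots,d_K)\in[0,1]^K:\ \sum_{j\in I}d_j\leq|I|-1\text{ for every blocking interval }I\Big\},
\end{equation}
and it is achieved by time sharing among zero-forcing schemes. The sum DoF is $K$ minus the largest number of pairwise disjoint blocking intervals, and is achieved by a single zero-forcing scheme.
\end{thm}
\begin{proof}
We first show that any set ${\cal S}$ containing no blocking interval can be made active. For $i\in{\cal S}$, the path ${\cal G}_i$ has a transmitter as an end or contains an inactive receiver. Follow ${\cal G}_i$ from receiver $i$ to the nearest such node. Send $W_i$ from the first transmitter on the way, and let each later transmitter cancel it at the receiver shared with the previous one. Then receiver $i$ is the only active receiver that hears $W_i$. Superposing these beams gives one DoF to each user of ${\cal S}$.

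The constraint matrix in~\eqref{eq:region} has consecutive ones in each row, so it is totally unimodular and the polytope has integer vertices~\cite[Chapter 19]{Schrijver}. Each vertex is the indicator of a set ${\cal S}$ as above. Hence \eqref{eq:region} is achievable.

For the converse, $d_j\leq1$ is the single-user bound. Let $I=I_i=\{s,\ldots,e\}$ and $J=I\setminus\{i\}$. Condition throughout on the channel and on the messages outside $I$. Fano's inequality gives, for block length $n$,
\begin{equation}\label{eq:fano}
n\sum_{j\in I}R_j\leq I(W_I;Y_J^n)+H(W_J|Y_J^n)+I(W_i;Y_i^n|Y_J^n,W_J)+o(n).
\end{equation}
The first term is at most $n(|J|\log P+O(1))$, and the second is $o(n)$. For the third, define in each slot $\lambda_i=1$ and $\lambda_jH_{j,j}+\lambda_{j+1}H_{j+1,j}=0$ for $s\leq j<e$. Then
\[
\sum_{j\in I}\lambda_j(Y_j-Z_j)=\lambda_sH_{s,s-1}X_{s-1}+\lambda_eH_{e,e}X_e .
\]
Since ${\cal G}_i$ ends at receivers $s$ and $e$, each term on the right is either zero or comes from a transmitter that does not know $W_i$. So $Y_J$ and $W_J$ determine $Y_i$ up to the noise $\sum_j\lambda_jZ_j$. The third term of~\eqref{eq:fano} is therefore at most $n\,\mathbb E\log\sum_j|\lambda_j|^2$, which is finite and does not depend on $P$. This proves~\eqref{eq:region}.

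Finally, scan the users from left to right, and activate each one unless this would make an entire blocking interval active. Every inactive user is the right end of a blocking interval whose other users are active. These intervals are disjoint, so their constraints show that the scan achieves the sum DoF.
\end{proof}

\begin{remk}
By~\cite[Theorem 6]{SKE}, Algorithm 1 of that paper attains the best zero-forcing DoF for $M=2$. Theorem~\ref{thm:region} thus proves the conjecture in~\cite[Remark 2]{SKE}.
\end{remk}

Only transmitters on ${\cal G}_i$ matter, and enlarging a transmit set does no harm. We may hence take
\begin{equation}\label{eq:window}
{\cal T}_i=\{i-l_i,\ldots,i+r_i-1\},\qquad l_i,r_i\geq0,\quad l_i+r_i=M,
\end{equation}
ignoring indices of nonexistent transmitters.

\begin{lem}\label{lem:sort}
If $r_i\geq r_{i+1}+2$, then exchanging ${\cal T}_i$ and ${\cal T}_{i+1}$ preserves the form~\eqref{eq:window} and does not decrease the sum DoF of any realization. In particular, we may assume that $i+r_i$ is nondecreasing.
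\end{lem}
\begin{proof}
Both sets contain transmitter $i$, so the form is preserved. If transmitter $i$ reaches both of its receivers, the exchange only swaps ${\cal G}_i$ and ${\cal G}_{i+1}$. Otherwise, only transmitters $j\leq i$ matter to $W_i$, and only transmitters $j\geq i$ matter to $W_{i+1}$. On these ranges both sets have grown.
\end{proof}

\section{Two Transmitters per Message}\label{sec:two}
For $M=2$, an assignment is a word whose $i^{\mathrm{th}}$ letter is $\sL$, $\sC$ or $\sR$, according as ${\cal T}_i$ is $\{i-2,i-1\}$, $\{i-1,i\}$ or $\{i,i+1\}$.

\begin{thm}\label{thm:two}
For every $0\leq p\leq1$,
\begin{equation}
\tau_p(2)=\max\big\{\tau^{(1)},\tau^{(2)},\tau^{(5)}\big\},
\end{equation}
where
\begin{gather*}
\tau^{(1)}=\frac{2q}{1+q+q^2},\qquad \tau^{(2)}=\frac{q(3-2q+2q^3)}{2(1+q^4)},\\
\tau^{(5)}=\frac q5\left(7-5q+2q^2+q^3-3q^4+3q^5-2q^6+q^7\right).
\end{gather*}
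These values are achieved by repeating the words $\sC$, $\sR\sC$ and $\sR\sC\sR\sC\sL$, respectively. The maximum is $\tau^{(5)}$ for $p\leq p_1\approx0.1400$, is $\tau^{(2)}$ for $p_1\leq p\leq p_2\approx0.3228$, and is $\tau^{(1)}$ for $p\geq p_2$.
\end{thm}

The proof takes the rest of this section. We describe the scan by a Markov chain, reduce to words on which its distribution has a single parameter, and bound all such words with a potential function.

The case $q=0$ is trivial, so let $q>0$. We use the abbreviations
\begin{gather*}
\zeta=1+q+q^2,\qquad b=1-q^3,\qquad \kappa=q^4+q^6,\qquad \epsilon=1+q^{-1}-q^{-3},\\
a_0=1+q^2,\qquad a_1=1-\kappa,\qquad \mu=\frac{1+q^3}{1+q^4},\\
G_1=1+\epsilon,\qquad G_2=\frac{q^3}{1+q^4},\qquad G_5=\frac{1-\epsilon}{5}+\frac25\big(q^{-2}-2q+a_0(q^3+a_1)\big).
\end{gather*}
Put $\Lambda_n=(1+\epsilon-G_n)/2$. Expanding shows that $\tau^{(n)}=2q/\zeta+q^4\Lambda_n/\zeta^2$ for $n=1,2,5$. We set
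\[
G=\min_nG_n,\qquad \Lambda=\max_n\Lambda_n=\frac{1+\epsilon-G}2\geq0,\qquad \tau=\max_n\tau^{(n)} .
\]
As functions of $q\in(0,1]$, we have $\epsilon'\geq2$ and $0<G_2'\leq\frac32$. Also, the derivative of $a_0(q^3+a_1)$ is $2q+3q^2-4q^3+5q^4-12q^5-8q^7\leq5$, so $G_5$ is nonincreasing. Hence $G_1-G_2$ and $G_2-G_5$ are increasing, and their zeros give the three ranges in the theorem. It also follows that $\Lambda$ is nondecreasing.

\subsection{The Scan as a Markov Chain}
Add a transmitter $0$ that can reach receiver $1$. This changes the sum DoF by at most one. Let $D(w)$ be the expected sum DoF of a word $w$ in this network. By reflection, $D(w)$ is unchanged if $w$ is reversed and $\sL$ and $\sR$ are interchanged. By Lemma~\ref{lem:sort}, replacing $\sR\sL$ by $\sC\sC$ does not decrease $D(w)$, so we only consider words without $\sR\sL$.

We attach a state to the scan of Theorem~\ref{thm:region} after user $i$. The state is $\sF$ initially, and whenever user $i$ is inactive or $H_{i,i}=0$. Otherwise, call an active message $W_j$, $j\leq i$, \emph{pending} if it cannot be delivered from the left and its beam to the right has to use transmitter $i$. The state is $\sD$ if some pending message is unknown to transmitter $i+1$. In the remaining cases, it is $\sA$ if the previous state was $\sF$ and $H_{i,i-1}\neq0$, and $\sB$ if not. We write $\sA'$ or $\sB'$ instead when $W_i$ is pending.

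The next user and its two links act on the state as follows. An inactive user always leads to $\sF$.
\begin{itemize}
\item If its left link is erased, the user is active exactly when its right link exists and its letter is $\sC$ or $\sR$. The new state is then $\sD$ or $\sB'$, respectively.
\item If only its right link is erased, the user is active exactly in the cases $(\sF,\sL)$, $(\sF,\sC)$ and $(\sA,\sL)$. The new state is $\sF$.
\item If both links exist, the new state is given below, where a dash marks an inactive user.
\end{itemize}
\[
\begin{array}{c|cccccc}
 &\sF&\sA&\sB&\sA'&\sB'&\sD\\\hline
\sL&\sA&\sB&-&\sD&-&-\\
\sC&\sA&\sD&\sD&\sD&\sD&-\\
\sR&\sA'&\sB'&\sB'&\sD&\sD&-
\end{array}
\]
Let $f,\alpha,d$ be the probabilities of $\sF,\sA,\sD$, and let $m=1-f-d$. Primed states occur only after an $\sR$. We therefore obtain the following recursion.
\begin{equation}\label{eq:rec}
\begin{array}{l|c|c|c}
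\text{letter}&\Pr(\text{active})&\text{new }f&\text{new }d\\\hline
\sC&q+pqf-q^2d&p+q^2d&pq+q^2m\\
\sR\text{ not after }\sR&q-q^2d&p+q^2d&0\\
\sR\text{ after }\sR&q-q^2d&p+q^2d&q^2m\\
\sL&q(f+\alpha)&1-q^2(f+\alpha)&0
\end{array}
\end{equation}
After $\sC$ or $\sL$ the new $\alpha$ is $q^2f$, and after $\sC$ we have $m=\alpha$. We always have $f\geq p$.

Set $(x,y,z)=\zeta\cdot(f,m,d)-(1,q^2,q)$, so that $x+y+z=0$. The four rows of~\eqref{eq:rec} become
\begin{equation}\label{eq:maps}
\begin{aligned}
\sC:&\ \ q^2(z,x,y), & \sR\text{ not after }\sR:&\ \ (q^2z,\ q-q^2z,\ -q),\\
\sR\text{ after }\sR:&\ \ q^2(z,x,y)+(0,qb,-qb),\quad & \sL\text{ after }\sC:&\ \ (q^2z+qb,\ q^4-q^2z,\ -q).
\end{aligned}
\end{equation}
From $f\geq p$, $d\geq0$ and these maps, every state satisfies
\begin{equation}\label{eq:range}
x\geq-q^3,\qquad y\leq qa_0,\qquad -q\leq z\leq q^3a_0 .
\end{equation}

Let $\psi=(qf-q^2d)/\zeta$, and define the \emph{score} of a letter as
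\[
\zeta^2q^{-4}\big(\Pr(\text{active})+\psi_{\rm new}-\psi-\tau\big).
\]
The scores of a word of length $n$ add up to $\zeta^2q^{-4}(D(w)-n\tau)+O(1)$, where constants may depend on $p$. By~\eqref{eq:rec}, the scores of $\sC$, of $\sR$ not after $\sR$, and of $\sL$ after $\sC$ are
\begin{equation}\label{eq:score}
-\Lambda,\qquad \epsilon-\Lambda-q^{-3}x-z,\qquad \epsilon-\Lambda+q^{-3}y .
\end{equation}

\subsection{Anchors and Gaps}
\begin{defn}
An \textbf{anchor} is an $\sR$ not preceded by $\sR$, or an $\sL$ not followed by $\sL$. The word between consecutive anchors is a \textbf{gap}. A gap is \textbf{pure} if it contains no $\sL$ or $\sR$.
\end{defn}
A gap is empty only inside a pair $\sL\sR$. Every other gap has the form $\sR^i\sC^j\sL^l$ with $j\geq1$. After an anchor we have $d=0$, so $(x,y,z)=q(1-a,a,-1)$ for a single number $a$. If the anchor is an $\sR$, or an $\sL$ after $\sC$, then \eqref{eq:maps} and \eqref{eq:range} give
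\begin{equation}\label{eq:arange}
-q^4\leq q^3-\kappa\leq a\leq a_0 .
\end{equation}
After a pure gap of length $k\geq1$, put $(\nu,\hat a)=q^{-3}(-x,z)$. For $k=1,2,3$, this pair equals
\begin{equation}\label{eq:jump}
(1,\ a),\qquad \big(-q^2a,\ q^2(1-a)\big),\qquad \big(q^4(a-1),\ -q^4\big),
\end{equation}
and it is multiplied by $q^6$ when $k$ increases by three.

A \emph{step} consists of a nonempty pure gap and the anchor after it, together with the next $\sR$ if that anchor begins a pair $\sL\sR$. By \eqref{eq:maps} and \eqref{eq:score}, a step scores $\nu-1-(k-1)\Lambda$ plus the amount in the following table, where $\Gamma=2G+\Lambda-1+2q-q^{-2}$.
\begin{equation}\label{eq:step}
\begin{array}{c|c|c}
\text{ending}&\text{additional score}&\text{new }a\\\hline
\sR&G-q^3\hat a&1-q^4\hat a\\
\sL&G-\hat a&q^3-q^4\hat a\\
\sL\sR&\Gamma-a_0\hat a&a_0
\end{array}
\end{equation}

We can now evaluate the three periodic words. Each letter of $\sC\sC\cdots$ scores $\Lambda_1-\Lambda$. For $\sR\sC\sR\sC\cdots$, the value of $a$ converges to $1/(1+q^4)$, and the score per period converges to $G-G_2=2(\Lambda_2-\Lambda)$. A period of $\sR\sC\sR\sC\sL$ consists of two steps, from $a_0$ to $a_1$ and back, and scores
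\begin{equation}\label{eq:five}
G-q^3a_0+\Gamma-a_0a_1=5(\Lambda_5-\Lambda)\leq0 .
\end{equation}
This proves the achievability part of Theorem~\ref{thm:two}.

\subsection{Elementary Inequalities}
The converse uses the following quantities, and the cutoff $q_0=0.815$:
\begin{gather*}
U(a)=\tfrac12(a-\mu)^2,\qquad \ell(a)=U(a_1)+a_0(a_1-a),\\
\omega=G-q^3a_0+U(a_1),\qquad \theta=b(\epsilon+b+\kappa).
\end{gather*}
Since $0\leq\mu-1\leq q^3p$, we have $1\leq\mu\leq a_0-q^4$. From $U(a)-\ell(a)=(a-a_1)\big(a_0-\mu+\frac{a+a_1}2\big)$ we then get
\begin{equation}\label{eq:Ul}
U\leq\ell\text{ on }[-q^4,a_1],\qquad U\geq\ell\text{ on }[a_1,\infty).
\end{equation}
Both $-q^{10}$ and $q^3-\kappa$ lie in $[-q^4,a_1]$. Direct expansion also gives
\begin{align}
G_2-q^3a+U(1-q^4a)&=U(a)-\tfrac{1-q^8}2\Big(a-\tfrac1{1+q^4}\Big)^2,\label{eq:sosR}\\
G_2-a+U(q^3-q^4a)&=U(a)-\tfrac{1-q^8}2\Big(a-\tfrac{q^3}{1+q^4}\Big)^2.\label{eq:sosL}
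\end{align}

\begin{lem}\label{lem:ineq}
The following inequalities hold.
\begin{enumerate}
\item[(a)] $\omega\leq0$ for all $q$.
\item[(b)] $2b\epsilon^++q^4b^2\leq\Lambda$ for $q\geq0.7$.
\item[(c)] $\theta\leq\frac12(1+q^4)+\Lambda$ for $q\leq q_0$. For $q\geq q_0$, $\theta\leq0.82$ and $\theta^++\Lambda\leq q^2+\kappa$.
\item[(d)] $\Gamma-a_0a\leq U(a)$ for all $a$, if $q\leq q_0$.
\item[(e)] $\omega+a_1(a_0-a)\leq U(a)$ for all $a$, if $q\geq q_0$.
\item[(f)] $q^6+U(-q^4)\leq1$ for $q\leq0.7$. For $0.7\leq q\leq q_0$, $q^6+U(-q^{10})+\kappa(1-q^6)\leq1+2\Lambda$.
\end{enumerate}
\end{lem}
\begin{proof}
On each interval below, we bound every monotone quantity by its value at the unfavorable endpoint. We use these rounded values.
\[
\begin{array}{c|rrrrrrrrr}
q&0.6&0.7&0.74&0.815&0.85&0.9&0.92&0.95&1\\\hline
\epsilon&-1.9630&-0.4869&-0.1164&0.3797&0.5481&0.7394&0.8027&0.8863&1\\
\kappa&0.1763&0.3577&0.4641&0.7342&0.8992&1.1875&1.3227&1.5496&2\\
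\Lambda&0&0.1183&0.2859&0.5021&0.5723&0.7607&0.8450&0.9731&1.2
\end{array}
\]
Write $\xi=q^3$. From $1-q^2\geq\frac23(1-q^3)$ we get $\epsilon\leq(5\xi-2)/(3\xi)$. The inequality of arithmetic and geometric means then gives $b\epsilon\leq\frac73-\frac{5\xi}3-\frac2{3\xi}\leq0.226$.

(a) With $v=1+q^2+q^4$,
\[
\omega\leq G_2-q^3a_0+U(a_1)=\frac{q^5v\,(q^7v+q/v-2)}{2(1+q^4)^2}.
\]
For $q\leq0.92$ this is negative, as $q^7v<1.5$ and $q/v\leq\frac12$. For larger $q$, use $0\leq\mu-a_1\leq2q^3$ to get $\omega\leq G_5-q^3(1+q^2-2q^3)$. On $[0.92,0.95]$, we have $G_5<0.12$ and the subtracted term exceeds $0.14$. On $[0.95,1]$, we have $G_5<0$ and the subtracted term is nonnegative.

(b) The function $q^4b^2$ peaks at $\xi=\frac25$ and is below $0.107<\Lambda$. This handles $\epsilon\leq0$. For $\epsilon>0$, since $\Lambda\geq\Lambda_2$, it suffices that $(4b-1)\epsilon+2q^4b^2+G_2\leq1$. This is clear if $4b\leq1$, as $G_2\leq\frac12$. Otherwise $q<0.91$, and
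\[
(4b-1)\epsilon\leq\tfrac{23}3-\tfrac{20\xi}3-\tfrac2\xi\leq0.364 .
\]
The other two terms sum to at most $0.214+0.412$ for $q\leq0.86$, and to at most $0.145+0.448$ on $[0.86,0.91]$.

(c) For $q\leq0.6$ we have $\theta<0$. On $[0.6,0.7]$ and $[0.7,0.74]$, the definition gives $\theta<0.52$ and $\theta<0.67$, while the right side exceeds $0.56$ and $0.73$. Next, $\theta\leq0.226+(1-\xi)(1+\xi^2)$, which is decreasing in $q$. This bound is below $0.92$ at $q=0.74$, where the right side exceeds $0.93$. It is below $0.82$ at $q_0$, and below $0.65$ at $0.9$. On $[q_0,0.85]$, $[0.85,0.9]$ and $[0.9,1]$, the sum $\theta^++\Lambda$ is therefore below $1.393$, $1.59$ and $1.85$, while $q^2+\kappa$ exceeds $1.398$, $1.62$ and $1.99$.

(d) Since $\Gamma=2\epsilon+1-3\Lambda+2q-q^{-2}$ and $\Lambda\geq\Lambda_2$,
\[
\max_a\big(\Gamma-a_0a-U(a)\big)=\Gamma-a_0\mu+\tfrac12a_0^2\leq\Theta(q)-a_0(\mu-1),
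\]
where $\Theta(q)=2G_2+\Lambda_2-1+2q-q^{-2}-\frac12(1-q^4)$ is increasing. We have $\Theta(0.8)<0$ and $\Theta(q_0)<0.099$. On $[0.8,q_0]$, $a_0(\mu-1)\geq1.64\cdot0.512\cdot0.185/1.442>0.107$.

(e) Let $\Delta=(q^2+\kappa)/(1+q^4)$. By \eqref{eq:sosR} at $a_0$, we have $\omega\leq U(a_0)-\frac12(1-q^8)\Delta^2$. After maximizing over $a$, it suffices that $(a_0-\mu+a_1)^2\leq(1-q^8)\Delta^2$. As $a_0-\mu+a_1=(1-q^4)\Delta+b/(1+q^4)$, this follows from
\[
\frac{1-q^4}{1+q^4}\left(1+\frac{\zeta}{(\zeta+q^3)(q^2+\kappa)}\right)^2\leq1 .
\]
The left side is decreasing in $q$, and is below $0.98$ at $q_0$.

(f) The sum $\mu+q^4=1+G_2+q^8/(1+q^4)$ is increasing, and $q^6+U(-q^4)<0.993$ at $q=0.7$. The second claim reads $U(-q^{10})\leq2\Lambda+(1-q^6)(1-\kappa)$. For $q\geq0.7$ we have $\mu\leq1.086$, because $q^3p\leq\frac{27}{256}$. On $[0.7,0.74]$ and $[0.74,q_0]$, the left side is below $0.645$ and $0.739$, while the right side exceeds $0.68$ and $0.75$.
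\end{proof}

\subsection{Reduction to Pure Gaps}
Define $c_0=c_1=c_3=0$ and $c_2=\theta^+$. For $k\geq4$, let $c_k=0$ if $q\leq0.7$, and $c_k=(k-3)\Lambda+\kappa(1-q^6)$ otherwise.

\begin{lem}\label{lem:pure}
Let $w$ begin with $\sR$, end with $\sL$, and contain no $\sR\sL$. There is a word $w'$ of the same length and with the same properties, whose gaps are all pure, such that $\zeta^2q^{-4}(D(w)-D(w'))$ is at most the sum of $c_k$ over the gaps of $w'$, where $k$ is the gap length.
\end{lem}
\begin{proof}
We first bound the cost of replacing one non-anchor $\sL$ by $\sC$. Number the positions in its gap from the left, with the left anchor at $0$. Let $s$ be its position, and use the subscript $j$ for the state after position $j$. Let $\alpha,\beta$ be the probabilities of $\sA,\sB$ just before position $s$. The preceding letter is $\sC$ or $\sL$, so $\alpha=q^2f_{s-2}$.

The next letter is $\sL$, which treats $\sB$ and $\sD$ alike. Let $V(\cdot)$ be the expected number of active users after position $s$, as a function of the state. By the transition rules, the decrease in $D$ caused by the replacement is
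\[
pq\,\alpha-(pq+q^2\beta)\big(1-V(\sF)+V(\sD)\big).
\]
No state is better than $\sF$, since from $\sF$ the scan solves the problem optimally with all earlier receivers deleted. The next $\sL$ is active with probability $q$ from $\sF$. From $\sD$ it is inactive and leads to $\sF$. Hence $V(\sF)-V(\sD)\leq q$, and the decrease is at most $pq(q^2f_{s-2}-p)$. After multiplication by $\zeta^2q^{-4}$, the cost is at most
\begin{equation}\label{eq:cost}
b(\epsilon+u_{s-2}),\qquad\text{where } u_j=x_j/q .
\end{equation}
By reflection, the same bound applies to a non-anchor $\sR$, with positions counted from the right.

Since $d_0=0$, we have $f_1=p$, so a replacement at position $3$ costs nothing. Make such replacements, for both letters, as long as possible. This may create new anchors. In the resulting word, gaps of length $1$ and $3$ are pure, and a gap of length $2$ has at most one letter other than $\sC$. A gap $\sR^i\sC^j\sL^l$ of length $k\geq4$ has $i,l\leq k-3$ and $i+l\leq k-1$.

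Now replace all remaining non-anchor letters $\sL$ from left to right, and then all non-anchor letters $\sR$ from right to left. The anchors do not change. For $k=2$, the cost is at most $\theta$, as $u_0=1-a\leq b+\kappa$ by~\eqref{eq:arange}.

Let $k\geq4$. The letters $\sL$ of the gap use consecutive terms $u_j$ with $j\geq2$, computed along $\sR^i\sC^{k-i}$. Along this word, \eqref{eq:maps} gives $x_{j+1}=q^2z_j$, $y_{j+1}\geq q^2x_j$ and $z_{j+1}\leq q^2y_j$. In particular $u_{j+2}\leq-q^4u_j-q^2u_{j+1}$. Writing $(x,y,z)$ for the state after position $j-1$ and using~\eqref{eq:range}, we get
\begin{align*}
u_j&=qz\leq\kappa,\\
u_j+u_{j+1}&\leq q\big(-x-(1-q^2)y\big)\leq q^4+(1-q^2)q^6\leq\kappa,\\
u_j+u_{j+1}+u_{j+2}&\leq q(1-q^2)(z-q^2x)\leq q^4(1-q^2)(1+2q^2)\leq\min\{\kappa,2q^4b\}.
\end{align*}
So any $n\geq1$ consecutive terms sum to at most $\kappa+2q^4b\lfloor(n-1)/3\rfloor$. If $i\geq1$, then also $u_2\leq\kappa-q^2b$. The letters $\sR$ obey the same bound on consecutive terms.

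If $q\leq0.7$, then $\epsilon+\kappa<0$ and all these replacements cost nothing. Otherwise, let $\Sigma$ be the sum of the terms $u$ used by the gap. We claim that
\[
\Sigma\leq2\kappa-b\kappa+(k-3)q^4b .
\]
For $k=4$, we have $\Sigma\leq\max\{\kappa,2\kappa-q^2b\}$, and the claim follows from $\kappa\leq q^2+q^4$. For $k\geq5$, we have $\Sigma\leq2\kappa+2q^4bn$, where $n=0$ if $k\leq6$ and $n=\lfloor(k-3)/3\rfloor$ if $k\geq7$. The claim follows from $\kappa\leq2q^4$ and $2+2n\leq k-3$. Since $i+l\leq2(k-3)$, the gap costs at most
\[
(k-3)(2b\epsilon^++q^4b^2)+\kappa(1-q^6)\leq c_k ,
\]
by Lemma~\ref{lem:ineq}(b).
\end{proof}

\subsection{The Potential Function}
For $q\leq q_0$, put $\Phi=U$ and $\Phi_0=0$. For $q>q_0$, put $\Phi=\max\{U,\ell\}$ and $\Phi_0=\omega$. In both cases $\Phi_0\leq0\leq\Phi$. A step that ends in $\sL\sR$ will leave potential $\Phi_0$, and any other step will leave potential $\Phi(a)$ at the new value of $a$. In view of~\eqref{eq:step}, let
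\[
\Psi(a)=\max\big\{G-q^3a+\Phi(1-q^4a),\ \ G-a+\Phi(q^3-q^4a),\ \ \Gamma-a_0a+\Phi_0\big\}.
\]

\begin{lem}\label{lem:one}
We have $\Psi(a)\leq\Phi(a)$ for all $a\leq a_0$, and $\Psi(a_0)\leq\Phi_0$.
\end{lem}
\begin{proof}
With $U$ in place of $\Phi$, the first two entries are at most $U(a)$, by \eqref{eq:sosR}, \eqref{eq:sosL} and $G\leq G_2$. With $\ell$ in place of $\Phi$, they equal
\[
\omega+(a_1-b)(a_0-a)\qquad\text{and}\qquad\omega+a_1(a_0-a).
\]
For $q>q_0$ these are at most $U(a)$, by Lemma~\ref{lem:ineq}(e). At $a=a_0$ and for every $q$, \eqref{eq:Ul} shows that the first two entries are at most $\omega\leq\Phi_0$.

Consider the third entry. For $q\leq q_0$, it is at most $U(a)$ by Lemma~\ref{lem:ineq}(d). It is decreasing in $a$, so its value at $a_0\geq\mu$ is at most $U(\mu)=0$. For $q>q_0$, it is at most $\ell(a)$ by~\eqref{eq:five}. Finally, $\ell(a_0)=\omega-G-a_0(q^2+\kappa-q^3)\leq\omega$, because $G\geq-\frac25$ and $\kappa>0.7$.
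\end{proof}

\begin{lem}\label{lem:jump}
Let $k\geq2$ and $a\in[-q^4,a_0]$. Then $\hat a\leq a_0$, and
\begin{equation}\label{eq:jumpbound}
\nu-1-(k-1)\Lambda+c_k+\Phi(\hat a)
\end{equation}
is at most $\Phi(a)$. If $a\geq1$, it is at most $\Phi_0$.
\end{lem}
\begin{proof}
By~\eqref{eq:jump}, we always have $\hat a\in[-q^4,a_0]$. Moreover, $\nu\leq q^6$ for $k\geq3$, and $\hat a\geq-q^{10}$ for $k\geq4$. Note also that for $s\leq0$, the maximum of $\Phi$ on $[s,a_0]$ is $\Phi(s)$.

First let $k\geq3$; we bound~\eqref{eq:jumpbound} by $\Phi_0$. For $q\leq0.7$, this follows from Lemma~\ref{lem:ineq}(f). For $q>0.7$, it follows from
\begin{equation}\label{eq:master}
\Phi(-q^4)\leq\Phi(-q^{10})+\kappa(1-q^6)\leq1+2\Lambda+\Phi_0-q^6 .
\end{equation}
The first inequality holds because $|\Phi'|\leq a_0$ between the two points. For $q\leq q_0$, the second is Lemma~\ref{lem:ineq}(f). For $q>q_0$, the middle expression equals $\ell(-q^4)$ by~\eqref{eq:Ul}, and expanding gives
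\[
1+2\Lambda+\omega-q^6-\ell(-q^4)=q^{-3}b^2(q^2+q^5-1)\geq0 .
\]

Next let $k=2$ and $a\geq1$. Then $\hat a\in[-q^4,0]$, where $\Phi$ has slope at most $-1$. As $\nu=\hat a-q^2$, we get $\nu+\Phi(\hat a)\leq\Phi(-q^4)-q^2a_0$. For $q\leq q_0$, this is at most $\frac12a_0^2-q^2a_0=\frac12(1-q^4)$. For $q>q_0$, it is at most $1+2\Lambda+\Phi_0-q^2-\kappa$, by~\eqref{eq:master}. In both cases, Lemma~\ref{lem:ineq}(c) bounds~\eqref{eq:jumpbound} by $\Phi_0$.

Finally let $k=2$ and $a\leq1$. Then $\Phi(\hat a)\leq\Phi(0)$ and $\nu-U(a)\leq\frac12q^4-q^2\mu$. Hence
\[
\nu+\Phi(\hat a)-\Phi(a)\leq\tfrac12(\mu-q^2)^2+\Phi(0)-U(0)\leq\tfrac12(1-q^4)+\Phi(0)-U(0).
\]
For $q\leq q_0$, Lemma~\ref{lem:ineq}(c) finishes the proof. For $q>q_0$, we have $\Phi(0)-U(0)\leq a_1^+(1+a_1/2)<0.31$. The right side above is then below $0.59$, and $0.59+\theta^+\leq1+\Lambda$.
\end{proof}

\begin{proof}[Proof of the converse in Theorem~\ref{thm:two}]
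Take any word of length $n$. Prepend $\sR\sC$, append $\sC\sL$, and replace each $\sR\sL$ by $\sC\sC$. None of this decreases $D$. Apply Lemma~\ref{lem:pure}, and append one more $\sR$.

The first letter of the resulting word leaves $a=a_0$, to which we give potential $\Phi_0$. The rest of the word is a sequence of steps. For each step, the score plus $c_k$ is at most the decrease in potential. This is Lemma~\ref{lem:one} if $k=1$, and Lemma~\ref{lem:one} applied at $\hat a$ together with Lemma~\ref{lem:jump} if $k\geq2$. Summing over the steps shows that the original word has expected sum DoF at most $n\tau+O(1)$.
\end{proof}

\begin{remk}
The value $\tau^{(5)}$ equals the inner bound of~\cite[Theorem 4]{SKE}, which is therefore exact on all of $[0,p_1]$. The fraction of messages not assigned to both neighbors of their receiver is $\frac35$, $\frac12$ and $0$ in the three optimal assignments. The simulations in~\cite{SKE} show approximately these fractions.
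\end{remk}

\section{General Cooperation Order}\label{sec:gen}
\begin{thm}\label{thm:gen}
Let $0<p<1$.
\begin{enumerate}
\item[(a)] If $M$ is even and $q^{M+1}\leq p/3$, then
\begin{equation}\label{eq:even}
\tau_p(M)=1-\frac{1-q}{1+q}\cdot\frac{1+q^{M+1}}{1-q^{M+1}},
\end{equation}
and $l_i=r_i=M/2$ is optimal. If $M$ is even and $q^{M+1}\geq2p$, then $\tau_p(M)$ is strictly larger than the right side of~\eqref{eq:even}.
\item[(b)] If $M\geq3$ is odd and $7M^2q^{M-1}\leq p$, then
\begin{equation}\label{eq:odd}
\tau_p(M)=1-\frac{1-q}{1+q}\cdot\frac{1+q^M}{1-q^{M+2}}\left(1+\frac{q^{2M+2}(1-q^2)(1-q^{M(M+2)})}{M(1-q^{M+2})(1-q^{M(M+3)})}\right).
\end{equation}
An optimal assignment has $r_i=\frac{M-1}2+\sigma_i^*$, where $\sigma^*$ repeats the string $(1,0,1,0,\ldots,1,0,0)$ of length $M$.
\end{enumerate}
\end{thm}
The conditions for \eqref{eq:even} and \eqref{eq:odd} hold whenever $p\geq\ln(7M^3)/(M-1)$. So for each $p>0$, the theorem determines $\tau_p(M)$ for all but finitely many $M$.

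We first derive a formula that is valid for all $M$ and all $0<p<1$. Put $Q=q^{M+1}$ and $\delta=M\bmod2$. Describe an assignment by $\sigma_i=r_i-\lfloor M/2\rfloor$ and $c_i=i+\sigma_i$, for $i\in\mathbb Z$. Call $\sigma$ \emph{admissible} if it is periodic, $0\leq r_i\leq M$, and $c_i$ is nondecreasing. Write $\langle\cdot\rangle$ for an average over a period.

For $x\in\mathbb Z$, let $\iota(x)=\min\{i:c_i\geq x\}$ and $\sigma'_x=x-\iota(x)$. We have $\sigma'_x\geq u$ if and only if $\sigma_{x-u}\geq u$. Hence $\sigma$ and $\sigma'$ take each value equally often.

A \emph{chain} alternates between users and points of $\mathbb Z$. User $i$ has weight $q^{2\sigma_i-\delta}$ and is followed by the point $c_i+M+1$. Point $x$ has weight $q^{\delta-2\sigma'_x}$ and is followed by the user $\iota(x)$. Consider the product of the first $j$ weights of a chain. Let $S_j(\sigma)$ be its average over starting users plus its average over starting points, and put
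\[
T(\sigma)=1+\sum_{j\geq1}Q^jS_j(\sigma).
\]

\begin{lem}\label{lem:var}
An admissible $\sigma$ has average per user DoF $1-\frac{1-q}{1+q}T(\sigma)$. Moreover,
\[
\tau_p(M)=1-\frac{1-q}{1+q}\inf_\sigma T(\sigma),
\]
where the infimum is over admissible $\sigma$.
\end{lem}
\begin{proof}
Consider a connected component of the surviving links, with receivers $s,\ldots,e$. The blocking interval of a user $i$ in it is $[i-l_i,i+r_i]\cap[s,e]$. The exception is that there is none if $[i-l_i,i+r_i]$ overshoots $[s,e]$ on a side where the component ends with a transmitter.

A largest disjoint family is found greedily. It starts with $i_1=s$ if the left end is a receiver, and with $i_1=\iota(s+\lceil M/2\rceil)$ otherwise. It continues with $i_{k+1}=\iota(c_{i_k}+M+1)$. The $k^{\mathrm{th}}$ interval exists if and only if $e\geq i_k$ when the right end is a receiver, and $e\geq i_k+r_{i_k}$ when it is a transmitter.

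A component with $n\in\{0,1,2\}$ transmitter ends has probability $p^2q^{2(e-s)+n}$. Sum over $e$ and over the type of the right end. The $k^{\mathrm{th}}$ interval then contributes an expected loss of
\[
\frac{1-q}{1+q}\,q^{2(i_k-s)}\big(1+q^{2r_{i_k}+1}\big),
\]
with an extra factor $q$ if the left end is a transmitter. These are the successive terms of $\frac{1-q}{1+q}T(\sigma)$, for the chains that start at user $s$ and at the point $s+\lceil M/2\rceil$.

For a $K$-user network, sort the assignment by Lemma~\ref{lem:sort}, and clip the $c_i$ to $[1,K]$. Clipping affects only $O(M)$ users, and makes the periodic extension admissible. The components that meet the ends of the network have bounded expected size. Thus the expected sum DoF is at most $K\big(1-\frac{1-q}{1+q}T(\sigma)\big)+O(1)$, uniformly over assignments.
\end{proof}

The proof shows that $Q^jS_j$ is proportional to a density of components. For $j=2k-1$, these are the components with ends of different types and at least $k$ disjoint intervals. For $j=2k$, they are those with two transmitter ends and at least $k$ disjoint intervals, or two receiver ends and at least $k+1$. Hence each $S_j$ is invariant under reflection of the network.

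\begin{proof}[Proof of Theorem~\ref{thm:gen}]
Let $\varsigma=q^{-1}-q$, so that $\varsigma\geq2p$ and $\varsigma\geq1-q^2$.

(a) For $\sigma=0$ we have $S_j=2$, so $T(0)=\frac{1+Q}{1-Q}$. Take any admissible $\sigma$, and let $v=\langle\sigma_i^2\rangle=\langle\sigma_x'^2\rangle$. First,
\[
S_1=2+\langle(q^{-\sigma_i}-q^{\sigma_i})^2\rangle\geq2+\varsigma^2v .
\]
Next, $q^{2n}\geq1-(1-q^2)n$ for every integer $n$, so
\[
S_2\geq2-(1-q^2)\big(\langle\sigma_i-\sigma'_{c_i+M+1}\rangle+\langle c_{\iota(x)}-x\rangle\big).
\]
Exactly $1+\sigma'_x-\sigma'_{x+1}$ users have $c_i=x$. The first average thus equals $\langle(\sigma'_{x+1}-\sigma'_x)\sigma'_{x+M+1}\rangle\leq2v$. The second equals $\langle\binom{c_i-c_{i-1}}2\rangle=\frac12\langle(\sigma_i-\sigma_{i-1})^2\rangle\leq2v$. So $S_2\geq2-4\varsigma v$.

For $j\geq3$, the first $j$ elements of a chain for $\sigma=0$ are fixed translates of its start. If $\sigma$ and $\sigma'$ vanish at these elements, the product of weights is still one. Hence $S_j\geq2-2jv$.

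The hypothesis gives $Q\leq\varsigma/6$, and also $Q\leq\min\{q^3,p/3\}\leq\frac16$. Then $\sum_{j\geq3}jQ^j\leq4Q^3$, and
\[
T(\sigma)-T(0)\geq Qv(\varsigma^2-4Q\varsigma-8Q^2)\geq0 .
\]

For the second claim, take $\sigma_i=1$ for odd $i$ and $\sigma_i=0$ for even $i$. Every user is followed by an odd point, and every point by an odd user. Summing the geometric series gives
\[
T(\sigma)-T(0)=\frac{Q(1-q^2)}2\left(\frac1{q^2}-\frac{(1+Q)(1+Q^2)}{(1-Q)(1-q^2Q^2)}\right).
\]
This is negative if $Q\geq2p$, since then $1-Q<q^2$.

(b) The hypothesis implies $q^{M-1}\leq\frac1{63}$, and hence $p\geq1/M$. It follows that $Q\leq\frac1{63}$, $7Q\leq p^2$ and $q^{-2}\geq1+4/M$.

For a $\{0,1\}$-valued $\sigma$, we have $\sigma'_x=\sigma_{x-1}$. Every product of weights along a chain is then at most $q^{-2}$, because a point and the user after it have joint weight at most one.

We first reduce to such sequences. Let $\tilde\sigma$ be $\sigma$ clipped to $\{0,1\}$, and let $\rho$ be the density of indices where they differ. Then $\tilde\sigma'$ is $\sigma'$ clipped in the same way, and
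\[
S_1(\sigma)\geq S_1(\tilde\sigma)+\rho(q^3+q^{-3}-q-q^{-1})\geq S_1(\tilde\sigma)+2\rho\varsigma^2 .
\]
The $n^{\mathrm{th}}$ element of a chain for $\tilde\sigma$ is one of at most $n$ fixed translates of its start. A union bound gives $S_j(\sigma)\geq S_j(\tilde\sigma)-j(j+1)\rho q^{-2}$. Therefore
\[
T(\sigma)-T(\tilde\sigma)\geq\rho Q(2\varsigma^2-7Qq^{-2})\geq0 .
\]

Now let $\sigma$ be $\{0,1\}$-valued, so that $S_1=q+q^{-1}$. Let $D_j$ be the density of indices with $\sigma_i\neq\sigma_{i+j}$. Evaluating the products of two weights gives
\[
S_2=2+\frac{1-q^2}2\big(q^{-2}D_M-D_{M+1}-D_1\big).
\]
For $\sigma^*$, we have $D_M=0$ and $D_{M+1}=D_1=1-1/M$.

Let $n_i$ be the number of equal adjacent pairs in the window $\sigma_i,\ldots,\sigma_{i+M}$, and let $\rho'$ be the density of indices with $n_i\neq1$. Since $M$ is odd, $n_i=0$ forces $\sigma_i\neq\sigma_{i+M}$. Hence $M(1-D_1)=\langle n_i\rangle\geq1+\rho'-2D_M$. Together with $D_{M+1}\leq D_M+D_1$, this yields
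\[
S_2(\sigma)-S_2(\sigma^*)\geq\frac{1-q^2}2\left(\Big(q^{-2}-1-\frac4M\Big)D_M+\frac{2\rho'}M\right)\geq\frac{(1-q^2)\rho'}M .
\]

For $j\geq3$, average the products over $M$ consecutive starting positions. This average depends only on entries of $\sigma$ covered by $\lfloor j/2\rfloor(M+2)+1\leq jM$ consecutive windows. If all of these windows have $n_i=1$, then $\sigma$ agrees there with a translate of $\sigma^*$ or of $1-\sigma^*$. These two assignments are reflections of each other, so the average equals $S_j(\sigma^*)$. Thus $S_j(\sigma)\geq S_j(\sigma^*)-2q^{-2}jM\rho'$, and
\[
T(\sigma)-T(\sigma^*)\geq\rho'Q^2\left(\frac{1-q^2}M-7Mq^{M-1}\right)\geq0 .
\]

It remains to evaluate $T(\sigma^*)$. Put $u=q^{M+2}$. Let $F_i$ be one plus the sum over $j$ of $Q^j$ times the product of the first $j$ weights from user $i$, with indices modulo $M$. Then $F_i=1+u+u^2F_{i+2}$ for odd $i<M$, and $F_i=1+q^M+Q^2F_{i+1}$ for the other $i\in[M]$. Solving gives
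\[
F_i=\frac1{1-u}\left(1+\frac{u^{M-i}q^M(1-q^2)}{1-q^{M(M+3)}}\right)\qquad\text{for odd }i\leq M .
\]
Substituting into
\[
MT(\sigma^*)=\sum_{i=1}^MF_i+(q^M+u)\sum_{i<M,\ i\text{ odd}}F_i+uF_M
\]
and applying Lemma~\ref{lem:var} gives~\eqref{eq:odd}.
\end{proof}

\section{Conclusion}\label{sec:conc}
Zero-forcing with time sharing achieves the DoF region of every realization of the dynamic linear network, under any message assignment. For two transmitters per message, three periodic assignments suffice to achieve $\tau_p(2)$ at every erasure probability. For larger $M$, we identified $\tau_p(M)$ and an optimal assignment above a threshold of order $(\log M)/M$, and showed that for even $M$ the centered assignment stops being optimal at that scale. For $M\geq3$ and positive $p$ below the threshold, we obtained only the variational formula of Lemma~\ref{lem:var}, and a closed form remains open.

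\end{document}
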